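\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\car}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\oc}{{\overline c}}
\newcommand{\uc}{{\underline c}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Nonlocal Hamilton-Jacobi equations with vanishing velocities]
{Uniqueness for Nonlocal Hamilton-Jacobi Equations with Vanishing Velocities and Rough Fronts}
\author{Claude}
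\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global-in-time uniqueness for nonlocal, non-monotone eikonal equations whose velocity is Lipschitz continuous in space and nonnegative, but may vanish. The initial front needs no regularity where the initial velocity is positive. Elsewhere it has to satisfy an $(N-1)$-dimensional covering bound. The result applies to dislocation dynamics and to a FitzHugh-Nagumo system. For the latter, with ordered and distinct reaction terms, uniqueness holds for all Lipschitz initial data if and only if the velocity law does not change sign. The proofs rest on a packing estimate for the front which does not involve any lower bound on the velocity.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the uniqueness of solutions to
\begin{equation}\label{eq:nl}
u_t=c[\car_{\{u\geq 0\}}](x,t)\,|Du|\quad\text{in }\R^N\times(0,T),
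\qquad u(\cdot,0)=u_0\quad\text{in }\R^N,
\end{equation}
where $N\geq1$, $T>0$ is arbitrary and $u_0$ is bounded and Lipschitz continuous. The velocity $c[\chi]$ depends nonlocally on a function $\chi$ with values in $[0,1]$. The equation describes the motion of the sets
\[
\Omega(t)=\{u(\cdot,t)>0\},\qquad K(t)=\{u(\cdot,t)\geq0\},\qquad \Gamma(t)=\{u(\cdot,t)=0\},
\]
whose initial values are denoted by $\Omega_0$, $K_0$ and $\Gamma_0$. The map $\chi\mapsto c[\chi]$ is not monotone, so there is no comparison principle. In the uniqueness theorems, the velocities $c=c[\chi]$ and the initial datum satisfy the following assumptions.

\medskip
\noindent{\bf (H1)} The function $c$ is measurable in $t$, and there are $L,\oc>0$ such that, for $x,y\in\R^N$ and $t\in[0,T]$,
\[
|c(x,t)-c(y,t)|\leq L|x-y|,\qquad 0\leq c(x,t)\leq\oc .
\]

\noindent{\bf (H2)} $K_0$ is the closure of $\Omega_0$.

\medskip
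We consider two model problems: dislocation type equations (Section~\ref{sec:dislo}), and a FitzHugh-Nagumo system, in which $c[\chi]=\alpha(v)$ and $v$ solves a heat equation with a source depending on $\chi$ (Section~\ref{sec:fn}).

Let us review what is known. For dislocation equations with $c[\chi]\geq0$, global uniqueness is due to Alvarez, Cardaliaguet and Monneau \cite{acm} and to Barles and Ley \cite{bl}; see also \cite{dislo}. These works use second order bounds: the velocity is at least semiconvex in $x$ and, if it may vanish, $K_0$ has the interior ball property. For the FitzHugh-Nagumo system, weak solutions were constructed by Giga, Goto and Ishii \cite{ggi} and by Soravia and Souganidis \cite{ss}; see also \cite{exist}. The closest earlier work is that of Barles, Cardaliaguet, Ley and Monteillet \cite{source}, who proved global uniqueness for both models with velocities that are only Lipschitz in $x$. They assume that $c[\chi]\geq\uc>0$ everywhere, that $K_0$ is compact, and that
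\begin{equation}\label{eq:lgb}
-|u_0|-|Du_0|+\eta_0\leq0\quad\text{in the viscosity sense, for some }\eta_0>0,
\end{equation}
in order to use the gradient bound of Ley \cite{ley}. For the FitzHugh-Nagumo system they also require $\partial K_0$ to be of class $\mathcal C^2$. Note that \eqref{eq:lgb} implies {\bf (H2)}, since it forbids local maxima of $u_0$ on $\Gamma_0$. Later, Barles, Ley and Mitake \cite{blm} treated Lipschitz fronts, velocities of any sign and curvature terms, but for short times only. Lorenz's theorem on the Lipschitz regularity of reachable sets \cite{lorenz} is also local in time. To our knowledge, global uniqueness has remained open, for both non-monotone models, when the velocity is merely Lipschitz and may vanish, even for smooth initial fronts.

We settle this case. Our only further geometric assumption concerns the part of $\Gamma_0$ which may fail to move at the initial time. Call a set $\Sigma\subset\R^N$ \emph{thin} if there is $M>0$ such that, for all $z\in\R^N$ and $0<r\leq R\leq1$,
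\begin{equation}\label{eq:thin}
\Sigma\cap B(z,R)\ \text{ is covered by at most $M(R/r)^{N-1}$ open balls of radius $r$.}
\end{equation}
Subsets of finite unions of Lipschitz graphs are thin. In particular, so is the boundary of a bounded Lipschitz domain.

\medskip
\noindent{\bf (H3)} There are a thin set $\Sigma\subset\Gamma_0$ and constants $\uc>0$, $t_0\in(0,T]$ such that $c\geq\uc$ on $F\times[0,t_0]$, where $F=\Gamma_0\setminus\Sigma$.

\medskip
If $\Gamma_0$ is thin, {\bf (H3)} holds for every $c$. If $c\geq\uc$ on $\Gamma_0$ for a short time, it holds for every $\Gamma_0$, even one of positive Lebesgue measure. In both cases the front may later stop and restart anywhere.

Theorems~\ref{thm:dislo} and~\ref{thm:fn} give uniqueness for the two models under {\bf (H1)}--{\bf (H3)}. They contain the two uniqueness results of \cite{source}. Theorem~\ref{thm:counter} shows, for the FitzHugh-Nagumo system, that the remaining restrictions cannot be dropped. If the reaction terms satisfy $g^-<g^+$, then for \emph{every} $\alpha$ which changes sign, uniqueness of weak solutions fails for a suitable smooth $v_0$ and an initial ball. For $\alpha\geq0$ it can fail if {\bf (H3)} is omitted.

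As in the works above, the main task is to estimate the volume of a thin neighbourhood of the front for the local equation
\begin{equation}\label{eq:eik}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{equation}
In \cite{source} this is done by placing a cone of fixed size in $K(t)$ at each boundary point. The height and the opening of that cone both tend to zero with $\uc$. We keep the idea of deriving cones from Pontryagin's principle, but we work on time intervals $[s,t]$ of length at most $1/(16L)$. At $x\in\Gamma(t)$ we then find a cone of universal opening and of height
\[
A(x)=\int_s^tc(x,\sigma)\,d\sigma,
\]
which may be zero. Below the scale $A(x)$, the cones control $\Gamma(t)$. Above this scale the front has hardly moved, and $\Gamma(s)$ controls $\Gamma(t)$. Since the scale varies from point to point, the quantity to propagate is the sum $\sum r_i^{N-1}$ over disjoint balls of \emph{unequal} radii centred on the front. We bound such a sum on $\Gamma(t)$ by a similar one on $\Gamma_0$, with a constant depending only on $N$ and $LT$ (Theorem~\ref{thm:pack}). It follows that the $\delta$-neighbourhood of $\Gamma(t)$ has, locally, a volume of order at most $\delta\log(1/\delta)$, and Osgood's lemma concludes. No lower bound on $|Du|$ is needed.

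Section~\ref{sec:def} fixes the notion of solution. Sections~\ref{sec:dislo} and~\ref{sec:fn} treat the two models. The estimates for \eqref{eq:eik} are proved in Section~\ref{sec:eik}, which does not depend on Sections~\ref{sec:def}--\ref{sec:fn}.

\medskip
\noindent\textbf{Notation.} $B(x,r)$ is the open ball, $[x,y]$ is a segment and $|\cdot|_\infty$ is the supremum norm. $\Lc^N$ and $\Hc^{N-1}$ are the Lebesgue and Hausdorff measures. For $E\subset\R^N$ and $r\geq0$ we write $E^r=\{x:\dist(x,E)\leq r\}$, with $\emptyset^r=\emptyset$. The letter $C$ denotes constants depending on the data, and $C_N$ constants depending only on $N$. We set
\[
\mu(0)=0,\qquad \mu(r)=r\log(\mathrm e/r)\ \text{ for }0<r\leq1,\qquad \mu(r)=1\ \text{ for }r\geq1 .
\]
This function is continuous and nondecreasing, and $\int_0^1dr/\mu(r)=\infty$. By Osgood's lemma, a continuous function $\delta\geq0$ with $\delta(t)\leq C\int_a^t\mu(\delta(s))\,ds$ on $[a,b]$ vanishes on $[a,b]$.

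\section{Weak solutions of \eqref{eq:nl}}\label{sec:def}

Let $X=L^\infty(\R^N\times(0,T);[0,1])$. The following notion is that of \cite{dislo,source}.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:nl} is a pair $(u,\chi)$, with $u$ continuous on $\R^N\times[0,T]$ and $\chi\in X$, such that $u$ is the viscosity solution of \eqref{eq:eik} for $c=c[\chi]$ and
\[
\car_{\{u>0\}}\leq\chi\leq\car_{\{u\geq0\}}\quad\text{a.e. in }\R^N\times(0,T).
\]
It is called classical if $\Lc^N(\Gamma(t))=0$ for almost every $t$.
\end{definition}

When $c$ is only measurable in time, viscosity solutions are meant in the $L^1$ sense; see \cite{ishii} and \cite[Appendix A]{dislo}. Uniqueness always refers to the pair $(u,\chi)$.

\section{Model problem 1: dislocation type equations}\label{sec:dislo}

In dislocation dynamics the velocity is
\begin{equation}\label{eq:dislo}
c[\chi](x,t)=\int_{\R^N}c_0(x-y,t)\chi(y,t)\,dy+c_1(x,t),
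\end{equation}
where the kernel $c_0$ is bounded and may change sign. We only retain the following property.

\medskip
\noindent{\bf (H4)} There is $C>0$ such that, for $\chi_1,\chi_2\in X$ and almost every $t$,
\[
|(c[\chi_1]-c[\chi_2])(\cdot,t)|_\infty\leq C\int_{\R^N}|\chi_1-\chi_2|(y,t)\,dy .
\]

\begin{theorem}\label{thm:dislo}
Assume {\bf (H2)}, {\bf (H4)} and that $\Gamma_0$ is compact. Assume that $c[\chi]$ satisfies {\bf (H1)} and {\bf (H3)}, with the same constants and the same set $\Sigma$, for every weak solution $(u,\chi)$. Then \eqref{eq:nl} has at most one weak solution, and this solution is classical.
\end{theorem}

For instance, let $K_0$ be compact. Let $c_0,c_1$ in \eqref{eq:dislo} be bounded, continuous and uniformly Lipschitz in $x$, with $c_1(x,t)\geq|c_0(\cdot,t)|_{L^1}$. By finite speed of propagation, the functions $\chi$ of all weak solutions vanish outside a fixed ball, and {\bf (H1)} follows. Assumption {\bf (H3)} holds if $\Gamma_0$ is thin. It also holds, with $\Sigma=\emptyset$, if $c_1(x,t)\geq|c_0(\cdot,t)|_{L^1}+\uc$, which is the setting of \cite[Theorem 3.1]{source}. For the existence of weak solutions we refer to \cite[Theorem 1.2]{dislo} and \cite{exist}.

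\begin{proof}[Proof of Theorem~\ref{thm:dislo}]\ \\
\noindent{\it 1. Reduction to a volume estimate.}
Let $(u_i,\chi_i)$, $i=1,2$, be weak solutions, with associated sets $\Omega_i(t)$, $K_i(t)$, $\Gamma_i(t)$. Put
\begin{equation}\label{eq:deltaD}
\begin{aligned}
\delta(t)&=\mathrm e^{LT}\int_0^t|(c[\chi_1]-c[\chi_2])(\cdot,s)|_\infty\,ds,\\
D(t)&=(K_1(t)\cup K_2(t))\setminus(\Omega_1(t)\cap\Omega_2(t)).
\end{aligned}
\end{equation}
Since $|\chi_1-\chi_2|(\cdot,t)\leq\car_{D(t)}$ almost everywhere, {\bf (H4)} gives
\begin{equation}\label{eq:d1}
\delta(t)\leq C\int_0^t\Lc^N(D(s))\,ds .
\end{equation}
By Lemma~\ref{lem:two}, $D(s)\subset\Gamma_1(s)^{\delta(s)}\cup\Gamma_2(s)^{\delta(s)}$. These sets lie in a fixed ball by Lemma~\ref{lem:basic}~(i). Cover it by unit balls and apply Theorem~\ref{thm:tube}. For $s>0$ we obtain $\Lc^N(\Gamma_i(s))=0$, so that the solutions are classical, and
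\begin{equation}\label{eq:d2}
\Lc^N(D(s))\leq C(1+1/s)\,\mu(\delta(s)).
\end{equation}
The factor $1/s$ is not integrable, and small times need a separate argument. Let $\rho=\uc/(8L)$, so that $c[\chi_i]\geq\uc/2$ on $F^{4\rho}\times[0,t_0]$. Fix $\tau\in(0,t_0]$ with $2\oc\tau\leq\rho$ and $\delta(\tau)<\rho$.

\smallskip
\noindent{\it 2. Small times, away from $F$.}
Let $0<s\leq\tau$. A point of $D(s)\setminus F^{3\rho}$ is within distance $\delta(s)$ of a point of $\Gamma_1(s)\cup\Gamma_2(s)$, and the latter is not in $F^{2\oc s}$. Hence \eqref{eq:tube2} yields
\[
\Lc^N(D(s)\setminus F^{3\rho})\leq C\mu(\delta(s)).
\]

\noindent{\it 3. Small times, near $F$.}
Let $x\in F^{3\rho}$. We claim that
\begin{equation}\label{eq:cross}
x\in K_1(s)\cup K_2(s)\ \text{ and }\ s+2\delta(s)/\uc<s'\leq\tau\quad\Longrightarrow\quad x\notin D(s').
\end{equation}
Indeed, by Lemmas~\ref{lem:two} and~\ref{lem:basic}~(i), $\dist(x,\Omega_i(s))\leq\delta(s)$ for both values of $i$. So $\Omega_i(s)$ contains a point $z$ with $|z-x|<\min\{\rho,\uc(s'-s)/2\}$. As $[z,x]\subset F^{4\rho}$, Lemma~\ref{lem:basic}~(ii) gives $x\in\Omega_i(s')$.

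Let $t\leq\tau$. By \eqref{eq:cross}, the set $\{s\in(0,t]:x\in D(s)\}$ has diameter at most $2\delta(t)/\uc$, and it is empty if $x\in K_0$. It is also empty if $x\notin K_0^{\oc\tau}$. By Fubini's theorem,
\[
\int_0^t\Lc^N(D(s)\cap F^{3\rho})\,ds\leq\frac2\uc\,\psi(\tau)\,\delta(t),
\qquad\text{where }\psi(\tau)=\Lc^N(K_0^{\oc\tau}\setminus K_0).
\]
The sets $K_0^{\oc\tau}\setminus K_0\subset\Gamma_0^{\oc\tau}$ are bounded and decrease to the empty set as $\tau\to0$. Hence $\psi(\tau)\to0$.

\smallskip
\noindent{\it 4. Conclusion.}
Steps 2 and 3 and \eqref{eq:d1} give
\[
\delta(t)\leq C\psi(\tau)\delta(t)+C\int_0^t\mu(\delta(s))\,ds\qquad\text{for }t\leq\tau,
\]
with $C$ independent of $\tau$. As in \cite{source}, the first term is absorbed by taking $\tau$ small. Osgood's lemma then gives $\delta=0$ on $[0,\tau]$, and $\Lc^N(D(s))=0$ for $0<s\leq\tau$ by \eqref{eq:d2}. On $[\tau,T]$, \eqref{eq:d1} and \eqref{eq:d2} now give $\delta(t)\leq C(1+1/\tau)\int_\tau^t\mu(\delta(s))\,ds$. So $\delta=0$ on $[0,T]$. Thus $u_1=u_2$, and $\chi_1=\chi_2$ a.e. because the solutions are classical.
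\end{proof}

\begin{remark}
The exponent $N-1$ in \eqref{eq:thin} cannot be replaced by $N-1+\e$, for any $\e\in(0,1)$. Let $Z\subset[1,2]$ be the symmetric self-similar Cantor set of dimension $\e$. Let $\Omega_0$ consist of the points $x$ such that $|x|$ lies in a gap of $Z$ of even generation, and let $u_0$ be the truncated signed distance to $\partial\Omega_0$. Then $\Gamma_0=\{|x|\in Z\}$ satisfies \eqref{eq:thin} with exponent $N-1+\e$. The gaps of odd generation give $\omega(r):=\Lc^N(K_0^r\setminus K_0)\geq r^{1-\e}/C$ for small $r$. So the problem $r'=\min\{1,\omega(r)\}$, $r(0)=0$, has a positive solution besides the zero one. The velocity
\[
c[\chi](x,t)=\min\big\{1,\big(|\chi(\cdot,t)|_{L^1}-\Lc^N(K_0)\big)_+\big\}
\]
satisfies {\bf (H1)} and {\bf (H4)}, and both functions $r$ yield a solution of \eqref{eq:nl}, with $K(t)=K_0^{r(t)}$.
\end{remark}

\section{Model problem 2: the FitzHugh-Nagumo system}\label{sec:fn}

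We turn to the system
\begin{equation}\label{eq:fn}
\begin{cases}
u_t=\alpha(v)|Du| &\text{in }\R^N\times(0,T),\\
v_t-\Delta v=g^+(v)\car_{\{u\geq0\}}+g^-(v)(1-\car_{\{u\geq0\}}) &\text{in }\R^N\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 &\text{in }\R^N,
\end{cases}
\end{equation}
which is a sharp interface limit of the FitzHugh-Nagumo equations \cite{ss}. Let $G(x,t)=(4\pi t)^{-N/2}\mathrm e^{-|x|^2/(4t)}$. For $\chi\in X$, denote by $v=v[\chi]$ the bounded solution of
\begin{equation}\label{eq:duhamel}
v(\cdot,t)=G(\cdot,t)*v_0+\int_0^tG(\cdot,t-s)*\big[g^+(v)\chi+g^-(v)(1-\chi)\big](\cdot,s)\,ds .
\end{equation}
A weak solution of \eqref{eq:fn} is a weak solution of \eqref{eq:nl} for $c[\chi]=\alpha(v[\chi])$. We use the following assumptions.

\medskip
\noindent{\bf (H5)} The functions $\alpha$, $g^+$, $g^-$ and $v_0$ are Lipschitz continuous, and $g^+$, $g^-$ and $v_0$ are bounded.

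\medskip
\noindent{\bf (H6)} $\alpha\geq0$, and the set $\{x\in\Gamma_0:\alpha(v_0(x))<\eta\}$ is thin for some $\eta>0$.

\begin{theorem}\label{thm:fn}
Assume {\bf (H2)}, {\bf (H5)} and {\bf (H6)}. Then, for every $T>0$, system \eqref{eq:fn} has exactly one weak solution, and this solution is classical.
\end{theorem}

The front may be unbounded. If $\inf\alpha>0$, as in \cite[Theorem 4.1]{source}, then {\bf (H6)} is automatic and $\Omega_0$ can be any open set. The next result shows that neither half of {\bf (H6)} can be omitted.

\begin{theorem}\label{thm:counter}
Let $N\geq1$ and $T>0$.
\begin{itemize}
\item[(i)] Let $\alpha$ and $g^\pm$ be as in {\bf (H5)}, with $g^-<g^+$, and suppose that $\alpha$ takes both signs. Then there are $\rho\in(0,1)$ and a smooth, bounded, Lipschitz function $v_0$ such that, for $u_0(x)=\rho-\min\{|x|,1\}$, system \eqref{eq:fn} has a continuum of weak solutions with pairwise distinct components $v$.
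\item[(ii)] Let $\alpha(r)=\max\{r,0\}$, $g^-=0$, $g^+=1$ and $v_0(x)=-|x|^6/(1+|x|^6)$. Then there is $u_0$ satisfying {\bf (H2)} for which \eqref{eq:fn} has two classical solutions with different fronts. The set $\Gamma_0$ is compact, and consists of one point and a sequence of disjoint spheres with summable radii.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\alpha$ and $g^\pm$ be as in {\bf (H5)}, with $g^-<g^+$. The following are equivalent.
\begin{itemize}
\item[(a)] System \eqref{eq:fn} has a unique weak solution whenever $v_0$ is bounded and Lipschitz and $\Omega_0$ is a bounded Lipschitz domain with boundary $\Gamma_0$.
\item[(b)] Either $\alpha\geq0$ on $\R$, or $\alpha\leq0$ on $\R$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:counter}~(i), (a) implies (b). If $\alpha\geq0$, then (a) follows from Theorem~\ref{thm:fn}. If $\alpha\leq0$, replace $(u,\chi,\alpha,g^+,g^-)$ by $(-u,1-\chi,-\alpha,g^-,g^+)$, and note that $-u_0$ satisfies {\bf (H2)} because $\Omega_0$ is a Lipschitz domain.
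\end{proof}

The solutions in Theorem~\ref{thm:counter}~(i) are not classical. We do not know whether two classical solutions can start from the same smooth data when $\alpha$ changes sign.

\subsection{The heat equation and a fixed point lemma}

In this subsection we assume only {\bf (H5)}. Let $\gamma=\max\{|g^+|_\infty,|g^-|_\infty\}$. By the contraction principle, \eqref{eq:duhamel} has a unique bounded solution, and its values up to time $t$ depend only on those of $\chi$ up to time $t$. The standard heat kernel bounds give, for $v=v[\chi]$,
\begin{equation}\label{eq:heat}
\begin{gathered}
|v(\cdot,t)-G(\cdot,t)*v_0|_\infty\leq\gamma t,\\
|v(x,t)-v(y,s)|\leq C\big(|x-y|+|t-s|^{1/2}\big),
\end{gathered}
\end{equation}
with $C$ independent of $\chi$ (see \cite[Lemma 4.2]{source}; only the Lipschitz constant of $v_0$ enters). So the velocities $c[\chi]$ are uniformly bounded, equicontinuous and uniformly Lipschitz in $x$. Let $u[\chi]$ be the solution of \eqref{eq:eik} with $c=c[\chi]$. The functions $u[\chi]$ are uniformly bounded and uniformly Lipschitz.

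The next lemma is the existence argument of \cite{ggi,exist}, in a form that will also serve for Theorem~\ref{thm:counter}. We give $X$ the weak-$*$ topology, which is compact and metrizable, and $\mathcal C^0(\R^N\times[0,T])$ the topology of locally uniform convergence.

\begin{lemma}\label{lem:fix}\
\begin{itemize}
\item[(i)] The map $\chi\mapsto u[\chi]$ is continuous.
\item[(ii)] Let $U:X\to\mathcal C^0(\R^N\times[0,T])$ be continuous. Let $S\subset\R^N\times[0,T]$ be a measurable set, possibly empty, such that $U[\chi]>0$ on $S$ whenever $\chi\geq\car_S$. Then there is $\chi\in X$ with $\chi\geq\car_S$ and $\car_{\{U[\chi]>0\}}\leq\chi\leq\car_{\{U[\chi]\geq0\}}$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\chi_n\to\chi$. By \eqref{eq:heat}, every subsequence of $v[\chi_n]$ has a further subsequence which converges locally uniformly. Since $G$ is integrable on $\R^N\times(0,T)$, we can pass to the limit in \eqref{eq:duhamel}, and the limit is $v[\chi]$. So $c[\chi_n]\to c[\chi]$ locally uniformly. Stability and uniqueness of viscosity solutions give $u[\chi_n]\to u[\chi]$.

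(ii) The set $X_S=\{\chi\in X:\chi\geq\car_S\}$ is convex and compact. For $\chi\in X_S$, the set
\[
\Xi(\chi)=\{\xi\in X:\car_{\{U[\chi]>0\}}\leq\xi\leq\car_{\{U[\chi]\geq0\}}\}
\]
is a nonempty convex subset of $X_S$. Suppose $\chi_n\to\chi$, $\xi_n\in\Xi(\chi_n)$ and $\xi_n\to\xi$. On a compact subset of $\{U[\chi]>0\}$ we have $\xi_n=1$ for large $n$, hence $\xi=1$. Likewise $\xi=0$ on $\{U[\chi]<0\}$. So $\Xi$ has a closed graph. By the Kakutani-Fan-Glicksberg theorem \cite{glick}, a set-valued self-map of a nonempty compact convex subset of a Hausdorff locally convex space, with closed graph and nonempty convex values, has a fixed point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fn}}\ \\
\noindent{\it 1. Existence, and properties of the velocity.}
Lemma~\ref{lem:fix}, with $U[\chi]=u[\chi]$ and $S=\emptyset$, gives a weak solution. By \eqref{eq:heat}, the velocities $c[\chi]$ satisfy {\bf (H1)} uniformly in $\chi$, and $c[\chi](x,t)\geq\alpha(v_0(x))-C\sqrt t$. So they satisfy {\bf (H3)} with $\Sigma$ the set in {\bf (H6)}, with $\uc=\eta/2$, and with $t_0$ independent of $\chi$. By Theorem~\ref{thm:tube}, every weak solution is classical.

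\smallskip
\noindent{\it 2. Estimate for the heat equation.}
Let $(u_i,\chi_i)$, $i=1,2$, be weak solutions. Define $\delta(t)$ by \eqref{eq:deltaD}, and put $w(t)=|(v[\chi_1]-v[\chi_2])(\cdot,t)|_\infty$. By Lemma~\ref{lem:two}, for almost every $s\leq t$ the function $(\chi_1-\chi_2)(\cdot,s)$ vanishes a.e. outside $\Gamma_1(s)^{\delta(t)}\cup\Gamma_2(s)^{\delta(t)}$. Subtracting the two equations \eqref{eq:duhamel}, we get
\[
w(t)\leq C\int_0^tw(s)\,ds+2\gamma\sum_{i=1}^2\sup_{x\in\R^N}\int_0^t\int_{\Gamma_i(s)^{\delta(t)}}G(x-y,t-s)\,dy\,ds .
\]
The last term is controlled by the following lemma, proved in Section~\ref{sec:green}.

\begin{lemma}\label{lem:green}
Assume {\bf (H1)}--{\bf (H3)} and let $u$ solve \eqref{eq:eik}. There is $C>0$ such that, for all $x\in\R^N$, $t\in[0,T]$ and $\delta\geq0$,
\[
\int_0^t\int_{\Gamma(s)^\delta}G(x-y,t-s)\,dy\,ds\leq C\mu(\delta).
\]
\end{lemma}

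\noindent{\it 3. Conclusion.}
Since $\mu(\delta(t))$ is nondecreasing in $t$, Gronwall's lemma gives $w(t)\leq C\mu(\delta(t))$. As $\alpha$ is Lipschitz,
\[
\delta(t)\leq C\int_0^tw(s)\,ds\leq C\int_0^t\mu(\delta(s))\,ds\qquad\text{for }t\in[0,T].
\]
By Osgood's lemma, $\delta=0$. Hence $v[\chi_1]=v[\chi_2]$ and $u_1=u_2$. Finally $\chi_1=\chi_2$ a.e., because the solutions are classical. \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:green}}\label{sec:green}

The integral is at most $T$ and is nondecreasing in $\delta$, so we may assume $0<\delta\leq1$. If $|y-z|\leq\sqrt\theta$, then $|x-y|^2\geq\frac12|x-z|^2-\theta$, and so $G(x-y,\theta)\leq C_NG(x-z,2\theta)$. Let $0<R\leq\sqrt\theta$ and let $E$ be measurable. Averaging over $z\in B(y,R)$ and using Fubini's theorem, we find
\begin{align*}
\int_EG(x-y,\theta)\,dy
&\leq\frac{C_N}{R^N}\int_{\R^N}G(x-z,2\theta)\,\Lc^N(E\cap B(z,R))\,dz\\
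&\leq\frac{C_N}{R^N}\,\sup_z\Lc^N(E\cap B(z,R)).
\end{align*}
Take $E=\Gamma(s)^\delta$, $\theta=t-s$ and $R=\min\{1,\sqrt{t-s}\}$, and apply \eqref{eq:tube1}. Since the left-hand side is also at most $1$,
\[
\int_{\Gamma(s)^\delta}G(x-y,t-s)\,dy\leq C\mu(\delta)\Big(1+\frac1{\sqrt{t-s}}\Big)+\min\Big\{1,\frac{C\delta}s\Big\}.
\]
The integral over $(0,t)$ of the first term is at most $C\mu(\delta)$. That of the second is at most $\delta+C\delta\log_+(T/\delta)\leq C\mu(\delta)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:counter}~(i)}

We arrange for a ball to shrink to nothing just as the velocity becomes positive. This mechanism of fattening is due to Barles, Soner and Souganidis \cite{bss}, and it was used in \cite{dislo} for a dislocation equation with a prescribed forcing term. Here the velocity cannot be prescribed, and we find the critical radius by a fixed point argument.

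\smallskip
\noindent{\it 1. Choice of $v_0$.}
Pick $a,b$ with $\alpha(a)<0<\alpha(b)$, and $\eta>0$ such that $\alpha\geq\uc:=\alpha(b)/2$ on $[b-\eta,b+\eta]$. Let $\oc$ be the maximum of $|\alpha(r)|$ for $|r|\leq|a|+|b|+\gamma T$. Fix $t_1\in(0,T/2]$ with $4\gamma t_1\leq\eta$ and $\oc t_1<1$. Then fix $\e>0$ with $|a-b|(\e/t_1)^{N/2}\leq\eta/2$, and set
\[
v_0(x)=b+(a-b)\,\mathrm e^{-|x|^2/(4\e)} .
\]
We have $|G(\cdot,t)*v_0-b|\leq|a-b|(\e/t)^{N/2}$ and $v_0(0)=a$. By \eqref{eq:heat}, there are $\kappa>0$ and $0<\sigma<\min\{t_1,1\}$ such that, for every $\chi\in X$, we have $|c[\chi]|\leq\oc$ and
\begin{equation}\label{eq:signs}
c[\chi]\leq-\kappa\ \text{ on }B(0,\sigma)\times[0,\sigma],\qquad
c[\chi]\geq\uc\ \text{ on }\R^N\times[t_1,2t_1].
\end{equation}

\noindent{\it 2. Choice of $\rho$.}
Let $w[\chi]$ solve \eqref{eq:eik} with $c=c[\chi]$ and initial datum $-\min\{|x|,1\}$. It equals $-1$ for $|x|\geq1+\oc T$. So, by Lemma~\ref{lem:fix}~(i),
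\[
\lambda[\chi]=\max_{\R^N}w[\chi](\cdot,t_1)
\]
is a continuous function of $\chi$. We claim that $-1<\lambda[\chi]<0$.

The function $-\min\{|x|,1\}-\oc t$ is a subsolution, so $\lambda[\chi]\geq-\oc t_1>-1$. Next, $\overline w(x,t)=-\min\{|x|+\kappa t,\sigma/2\}$ solves $\overline w_t=-\kappa|D\overline w|$, by the Hopf-Lax formula, and is constant for $|x|\geq\sigma/2$. By \eqref{eq:signs}, it is a supersolution of the equation of $w[\chi]$ up to time $\sigma$. It lies above $w[\chi]$ at $t=0$, so $\max w[\chi](\cdot,\sigma)<0$. The maximum is nonincreasing in time, and the claim follows.

Apply Lemma~\ref{lem:fix}~(ii) with $U[\chi]=w[\chi]-\lambda[\chi]$ and $S=\emptyset$. Let $\chi^*$ be the resulting function, and put $\rho=-\lambda[\chi^*]$ and $u^*=U[\chi^*]$. Then $(u^*,\chi^*)$ is a weak solution with $u_0=\rho-\min\{|x|,1\}$. Moreover $\max u^*(\cdot,t_1)=0$. Let $x_1$ be a point where this maximum is attained.

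\smallskip
\noindent{\it 3. A continuum of solutions.}
For $\theta\in[0,1]$, define
\[
\chi_\theta(\cdot,t)=
\begin{cases}
\chi^*(\cdot,t)&\text{if }t\leq t_1,\\
\car_{B(x_1,\theta\uc(t-t_1))}&\text{if }t_1<t\leq2t_1,\\
0&\text{if }t>2t_1,
\end{cases}
\]
and let $u_\theta=u[\chi_\theta]$. Then $u_\theta=u^*$ up to time $t_1$, and hence $u_\theta\leq0$ afterwards. For $t_1\leq t\leq2t_1$ and $|x-x_1|\leq\uc(t-t_1)$, comparison with the equation $u_t=\uc|Du|$ gives $u_\theta(x,t)\geq u^*(x_1,t_1)=0$. So every pair $(u_\theta,\chi_\theta)$ is a weak solution. The functions $v[\chi_\theta]$ are distinct, because $v=v[\chi]$ determines $\chi$ through $(g^+(v)-g^-(v))\chi=v_t-\Delta v-g^-(v)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:counter}~(ii)}

Put $\Phi(\cdot,t)=-G(\cdot,t)*v_0$, so that
\[
v[\chi](x,t)=-\Phi(x,t)+\int_0^t\int_{\R^N}G(x-y,t-s)\chi(y,s)\,dy\,ds .
\]
We have
\begin{equation}\label{eq:Phi}
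C_N^{-1}\min\{1,|x|^6+t^3\}\leq\Phi(x,t)\leq C_N(|x|^6+t^3).
\end{equation}
Indeed, $\Phi(x,t)=\int G(\zeta,1)|v_0(x+\sqrt t\,\zeta)|\,d\zeta$ and $\frac12\min\{1,|y|^6\}\leq|v_0(y)|\leq|y|^6$. For the lower bound, restrict the integral to $|\zeta|\geq1$, $\langle\zeta,x\rangle\geq0$.

\smallskip
\noindent{\it 1. The initial set.}
Taking a fine enough finite net in each dyadic annulus, we obtain distinct points $x_i\neq0$, $i\geq1$, tending to $0$, such that every $x$ with $0<|x|\leq1$ is within distance $|x|^4$ of some $x_i$. Let $B_i=B(x_i,\rho_i)$, with $0<\rho_i\leq\min\{2^{-i},|x_i|/4\}$ so small that the closed balls are disjoint. Put
\[
W_i(x,t)=\int_0^t\int_{B_i}G(x-y,s)\,dy\,ds .
\]
After reducing $\rho_i$, we have $W_i\leq2^{-i}\Phi$ on $\R^N\times[0,T]$. Indeed, for $|x|\geq|x_i|/4$ the function $\Phi$ has a positive lower bound, while $|W_i|_\infty\to0$ as $\rho_i\to0$. For $|x|\leq|x_i|/4$ and $y\in B_i$ we have $|x-y|\geq|x_i|/2$, so $G(x-y,s)\leq C_is^2$ with $C_i$ independent of $\rho_i$. Thus $W_i(x,t)\leq C_i\Lc^N(B_i)t^3$, and \eqref{eq:Phi} applies.

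Let $\Omega_0=\bigcup_iB_i$, and let $u_0$ be the signed distance to $\partial\Omega_0$, positive in $\Omega_0$ and truncated at $-1$. Then {\bf (H2)} holds and $\Gamma_0=\{0\}\cup\bigcup_i\partial B_i$. By Corollary~\ref{cor:null}, all weak solutions are classical.

\smallskip
\noindent{\it 2. A front at rest.}
For $\chi=\car_{\Omega_0}$ we have $v[\chi]=-\Phi+\sum_iW_i\leq0$, so $c[\chi]=0$. Hence $u(x,t)=u_0(x)$ gives a solution, for which $0\in\Gamma(t)$ at all times.

\smallskip
\noindent{\it 3. A moving front.}
Let $S=\{(x,t):|x|<t\leq t_1\}$, where $t_1\leq\min\{T,1/2\}$ will be chosen small, and let $\chi\geq\car_S$. Suppose $0<t\leq t_1$ and $|x|\leq4t$. For $|y|<t/2$ and $t-t^2\leq s\leq t-t^2/2$, we have $(y,s)\in S$ and $G(x-y,t-s)\geq t^{-N}/C_N$. With \eqref{eq:Phi}, this gives
\[
v[\chi](x,t)\geq C_N^{-1}t^2-C_Nt^3\geq\kappa t^2
\]
for some $\kappa=\kappa(N)>0$, if $t_1$ is small enough. We also require $t_1\leq\kappa/8$.

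Let $(x,t)\in S$, and choose $i$ with $|x-x_i|\leq t^4$. The segment $[x_i,x]$ lies in $B(0,2t)$, where $c[\chi](\cdot,s)\geq\kappa t^2/4$ for $s\in[t/2,t]$. Since $\kappa t^3/8\geq t^4$, Lemma~\ref{lem:basic}~(ii) gives
\[
u[\chi](x,t)\geq u[\chi](x_i,t/2)\geq u_0(x_i)>0 .
\]
So Lemma~\ref{lem:fix} applies with $U[\chi]=u[\chi]$ and this set $S$. It yields a weak solution with $0\in\Omega(t)$ for $0<t\leq t_1$. \hfill$\Box$

\section{Eikonal equation, cones of variable height and packing estimates}\label{sec:eik}

Throughout this section, {\bf (H1)} and {\bf (H2)} hold and $u$ is the solution of \eqref{eq:eik}.

\subsection{The control interpretation}

A \emph{trajectory} is a solution of
\[
y'(\sigma)=c(y(\sigma),\sigma)\,a(\sigma),
\]
where the control $a$ is measurable and $|a|\leq1$. Equivalently, it is an absolutely continuous curve with $|y'|\leq c(y,\cdot)$ a.e. The trajectories on $[s,t]$ with a given endpoint form a compact set for uniform convergence. For $0\leq s\leq t\leq T$ we have the classical formula
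\begin{equation}\label{eq:rep}
u(x,t)=\max\{u(y(s),s):\ y\text{ is a trajectory on }[s,t],\ y(t)=x\}.
\end{equation}
See \cite{bcd} for continuous $c$. The measurable case follows by mollifying $c$ in time and using the stability of $L^1$-viscosity solutions \cite[Appendix A]{dislo}. In particular, $u$ is nondecreasing along trajectories.

Let $y_1,y_2$ be trajectories on $[s,t]$ with the same control, for two velocities $c_1,c_2$ satisfying {\bf (H1)}. Gronwall's lemma gives
\begin{equation}\label{eq:gron}
|y_1(t)-y_2(t)|\leq\mathrm e^{LT}\Big(|y_1(s)-y_2(s)|+\int_s^t|(c_1-c_2)(\cdot,\sigma)|_\infty\,d\sigma\Big),
\end{equation}
and the same inequality with the two endpoints exchanged.

\begin{lemma}\label{lem:basic}
Let $0\leq s\leq t\leq T$.
\begin{itemize}
\item[(i)] We have $K(t)=\overline{\Omega(t)}$, $K(t)\subset K_0^{\oc t}$ and $\Gamma(t)\subset\Gamma_0^{\oc t}$.
\item[(ii)] If $|x-z|\leq\int_s^t\min_{[z,x]}c(\cdot,\sigma)\,d\sigma$, then $u(x,t)\geq u(z,s)$.
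\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, a point $x\in K(t)$ is the endpoint of a trajectory starting in $K_0$, and in $\Gamma_0$ if $x\in\Gamma(t)$. This gives the two inclusions. By {\bf (H2)}, the starting point is a limit of points of $\Omega_0$. Using the same control from these points and \eqref{eq:gron}, we see that $x\in\overline{\Omega(t)}$. For (ii), run along $[z,x]$ with speed at most $\min_{[z,x]}c(\cdot,\sigma)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $u_1,u_2$ solve \eqref{eq:eik} with the same $u_0$ and with velocities $c_1,c_2$ satisfying {\bf (H1)}. Let $\delta(t)=\mathrm e^{LT}\int_0^t|(c_1-c_2)(\cdot,s)|_\infty\,ds$. Then $K_1(t)\cup K_2(t)\subset K_i(t)^{\delta(t)}$ for $i=1,2$, and
\[
(K_1(t)\cup K_2(t))\setminus(\Omega_1(t)\cap\Omega_2(t))\subset\Gamma_1(t)^{\delta(t)}\cup\Gamma_2(t)^{\delta(t)} .
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:rep} and \eqref{eq:gron}. If $x$ belongs to the set on the left, then $u_i(x,t)\leq0$ for some $i$, and there is $z\in K_i(t)$ with $|z-x|\leq\delta(t)$. The function $u_i(\cdot,t)$ vanishes somewhere on $[x,z]$.
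\end{proof}

\subsection{Cones of variable height}

The next lemma is a form of Pontryagin's principle. We prove it because $c$ may vanish and is not differentiable, and because $\Gamma(t)$ may contain interior points of $K(t)$.

\begin{lemma}\label{lem:pmp}
Let $0\leq s<t\leq T$ and $x\in\Gamma(t)$. There is a trajectory $y$ on $[s,t]$ with $y(t)=x$ and $y(\sigma)\in\Gamma(\sigma)$ for all $\sigma$, whose control is an $L$-Lipschitz map $e:[s,t]\to\Sc^{N-1}$.
\end{lemma}

\begin{proof}\ \\
\noindent{\it 1. A smooth minimization problem.}
Let $Y$ be the compact set of the points $y(s)$, where $y$ ranges over the trajectories with $y(t)=x$. By \eqref{eq:rep}, $Y$ does not meet $\Omega(s)$ and contains a point $x_0\in\Gamma(s)$. By Lemma~\ref{lem:basic}~(i), there are $z_n\in\Omega(s)$ with $z_n\to x_0$. The numbers $d_n=\dist(z_n,Y)$ are positive and tend to $0$.

Let $c_n$ be mollifications of $c$ in $x$, converging uniformly to $c$. They satisfy {\bf (H1)} with the same constants. By \eqref{eq:gron}, we can choose them so that the set $Y_n$, defined like $Y$ but with $c_n$, is within Hausdorff distance $d_n/2$ of $Y$. Let $y_n$, with control $a_n$, minimize $|y(s)-z_n|^2$ among the trajectories of $c_n$ with $y(t)=x$. Then $d_n/2\leq|y_n(s)-z_n|\leq3d_n/2$.

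\smallskip
\noindent{\it 2. The optimality condition.}
Let $p$ solve
\[
p'=-\langle p,a_n\rangle Dc_n(y_n,\sigma),\qquad p(s)=y_n(s)-z_n\neq0 .
\]
Since $|p'|\leq L|p|$, the function $p$ never vanishes and $e_n=p/|p|$ is $L$-Lipschitz. Consider the trajectories ending at $x$ with controls $a_n+\e(e_n-a_n)$, $0\leq\e\leq1$. Their derivative $\xi$ with respect to $\e$ at $\e=0$ solves
\[
\xi'=\langle Dc_n(y_n,\sigma),\xi\rangle a_n+c_n(y_n,\sigma)(e_n-a_n),\qquad\xi(t)=0 .
\]
Hence $\langle p,\xi\rangle'=c_n(y_n,\sigma)(|p|-\langle p,a_n\rangle)$. Minimality gives $\langle p(s),\xi(s)\rangle\geq0$, that is,
\[
\int_s^tc_n(y_n,\sigma)\big(|p|-\langle p,a_n\rangle\big)\,d\sigma\leq0 .
\]
The integrand is nonnegative. So $a_n=e_n$ at almost every time at which $c_n(y_n,\sigma)>0$, and therefore $y_n'=c_n(y_n,\sigma)e_n$ a.e.

\smallskip
\noindent{\it 3. Passage to the limit.}
Along a subsequence, $(y_n,e_n)$ converges uniformly to some $(y,e)$. The map $e$ is $L$-Lipschitz with $|e|=1$, and $y'=c(y,\sigma)e$, $y(s)=x_0$, $y(t)=x$. The nondecreasing function $u(y(\sigma),\sigma)$ vanishes at $s$ and at $t$, hence on $[s,t]$.
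\end{proof}

\begin{definition}
A set $E\subset\R^N$ has a free cone of height $h\geq0$ at $x\in E$ if there is $\nu\in\Sc^{N-1}$ such that
\[
B(x-\lambda\nu,\lambda/2)\cap E=\emptyset\qquad\text{for all }0<\lambda\leq h .
\]
\end{definition}

\begin{proposition}\label{prop:cone}
Let $0\leq s<t\leq T$ with $L(t-s)\leq1/16$, and set
\begin{equation}\label{eq:A}
A(x)=\int_s^tc(x,\sigma)\,d\sigma .
\end{equation}
Then $A$ is $\frac1{16}$-Lipschitz. For every $x\in\Gamma(t)$ we have $\dist(x,\Gamma(s))\leq2A(x)$, and $\Gamma(t)$ has a free cone of height $A(x)$ at $x$.
\end{proposition}

\begin{proof}
The Lipschitz bound follows from {\bf (H1)}. Let $y$ and $e$ be given by Lemma~\ref{lem:pmp}, and put $\nu=e(t)$ and $\ell(\sigma)=\int_\sigma^tc(x,\theta)\,d\theta$. The number $d(\sigma)=\max_{[\sigma,t]}|y-x|$ satisfies
\[
d(\sigma)\leq\int_\sigma^tc(y(\theta),\theta)\,d\theta\leq\ell(\sigma)+\frac{d(\sigma)}{16}.
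\]
So $d(\sigma)\leq2\ell(\sigma)$. In particular $|y(s)-x|\leq2A(x)$, which proves the distance bound. Next,
\[
x-y(\sigma)-\ell(\sigma)\nu=\int_\sigma^t\Big[\big(c(y(\theta),\theta)-c(x,\theta)\big)e(\theta)+c(x,\theta)\big(e(\theta)-\nu\big)\Big]d\theta .
\]
Since $|e-\nu|\leq1/16$, this vector has norm at most $3\ell(\sigma)/16$.

Let $0<\lambda\leq A(x)$, and choose $\sigma$ with $\ell(\sigma)=\lambda$. The open ball $B(x-\lambda\nu,\lambda/4)$ contains $y(\sigma)\in\overline{\Omega(\sigma)}$, so it contains a point $z\in\Omega(\sigma)$. Let $x'\in B(x-\lambda\nu,\lambda/2)$. Then $|x'-z|<3\lambda/4$ and $[z,x']\subset B(x,2\lambda)$. Hence
\[
\int_\sigma^t\min_{[z,x']}c(\cdot,\theta)\,d\theta\geq\lambda-2\lambda L(t-\sigma)\geq\frac{7\lambda}8>|x'-z| .
\]
By Lemma~\ref{lem:basic}~(ii), $x'\in\Omega(t)$. Thus $B(x-\lambda\nu,\lambda/2)$ does not meet $\Gamma(t)$.
\end{proof}

\begin{corollary}\label{cor:null}
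For all $t\in[0,T]$, $\Lc^N(\Gamma(t)\setminus\Gamma_0)=0$.
\end{corollary}

\begin{proof}
In the setting of Proposition~\ref{prop:cone}, a point $x\in\Gamma(t)\setminus\Gamma(s)$ has $A(x)>0$. Because of the free cone, it is not a Lebesgue density point of $\Gamma(t)$. So $\Lc^N(\Gamma(t)\setminus\Gamma(s))=0$. It remains to subdivide $[0,t]$.
\end{proof}

\subsection{Packings of sets with free cones}

A \emph{packing} of a set $E$ is a finite, possibly empty, family $\Pc$ of pairwise disjoint balls $B(x_i,r_i)$ with $x_i\in E$ and $r_i>0$. We set
\[
\|\Pc\|=\sum_ir_i^{N-1}.
\]
The following lemma adapts to packings the Lipschitz graph argument by which the perimeter of a set with interior cones is estimated in \cite[Section 5.3]{source}.

\begin{lemma}\label{lem:conepack}
Let $\Pc$ be a packing of $E\cap B(z,\rho)$ with radii at most $\rho$. Suppose that $E$ has a free cone of height $\rho/16$ at each centre of $\Pc$. Then $\|\Pc\|\leq C_N\rho^{N-1}$.
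\end{lemma}

\begin{proof}
Let $\nu_i$ be the direction of the cone at $x_i$. Split $\Pc$ into at most $C_N$ classes such that, in each class, the centres are at mutual distance at most $\rho/16$ and $|\nu_i-\nu|\leq1/4$ for a common $\nu\in\Sc^{N-1}$. It suffices to treat one class.

For $i\neq j$, write $x_i-x_j=\lambda\omega$ with $\lambda>0$ and $|\omega|=1$. Since $x_j\notin B(x_i-\lambda\nu_i,\lambda/2)$, we have $|\omega-\nu_i|\geq1/2$. Exchanging $i$ and $j$ gives $|\omega+\nu_j|\geq1/2$. So both $|\omega-\nu|$ and $|\omega+\nu|$ are at least $1/4$. If $N=1$ this is impossible, and the class has at most one element.

If $N\geq2$, let $\pi$ be the orthogonal projection onto $\nu^\perp$. One of the numbers $|\omega\pm\nu|$ is at least $\sqrt2$, so
\[
|\pi\omega|=\tfrac12|\omega-\nu|\,|\omega+\nu|\geq\tfrac{\sqrt2}8>\tfrac16 .
\]
Hence $|\pi x_i-\pi x_j|\geq(r_i+r_j)/6$. The balls of $\nu^\perp$ with centres $\pi x_i$ and radii $r_i/6$ are therefore disjoint, and they lie in a ball of radius $7\rho/6$. Comparing volumes gives $\sum r_i^{N-1}\leq(7\rho)^{N-1}$.
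\end{proof}

\subsection{Propagation of packing bounds}

We first treat a short time interval.

\begin{proposition}\label{prop:step}
Let $0\leq s<t\leq T$ with $L(t-s)\leq1/16$, and let $A$ be given by \eqref{eq:A}. Let $0<\delta\leq R$, and let $\Pc$ be a packing of $\Gamma(t)\cap B(z,R)$ with radii in $[\delta,R]$. Then there is a packing $\Qc$ of $\Gamma(s)\cap B(z,2R)$, with radii in $[\delta/2,R]$, such that
\[
\|\Pc\|\leq C_N\big(R^{N-1}+\|\Qc\|\big).
\]
Moreover, each ball $B(y,r)$ of $\Qc$ satisfies $r\geq A(y)$, and $y$ is within distance $2\oc(t-s)$ of a centre of $\Pc$.
\end{proposition}

\begin{proof}
Write $\Pc=\{B(x_i,r_i)\}_{i\in I}$ and $A_i=A(x_i)$.

\smallskip
\noindent{\it 1. The case $A(z)\geq R/8$.}
Then $A_i\geq R/16$ for all $i$. By Proposition~\ref{prop:cone} and Lemma~\ref{lem:conepack}, $\|\Pc\|\leq C_NR^{N-1}$, and we take $\Qc$ empty.

From now on $A(z)<R/8$, so that $A_i<R/4$ for all $i$. By Proposition~\ref{prop:cone}, there are $y_i\in\Gamma(s)$ with $|y_i-x_i|\leq2A_i$. They satisfy
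\begin{equation}\label{eq:yi}
y_i\in B(z,2R),\qquad A(y_i)\leq2A_i,\qquad|y_i-x_i|\leq2\oc(t-s).
\end{equation}
Let $I'=\{i\in I:r_i\geq4A_i\}$ and $I''=I\setminus I'$.

\smallskip
\noindent{\it 2. Balls which are large compared with the displacement.}
For $i\in I'$ we have $B(y_i,r_i/2)\subset B(x_i,r_i)$. So $\Qc'=\{B(y_i,r_i/2)\}_{i\in I'}$ is a packing of $\Gamma(s)$, and
\[
\sum_{i\in I'}r_i^{N-1}=2^{N-1}\|\Qc'\| .
\]

\noindent{\it 3. Balls which are small compared with the displacement.}
We apply Vitali's selection to the balls $B(x_i,4A_i)$, $i\in I''$: go through them by decreasing radius, and keep a ball if it is disjoint from those already kept. This gives $J\subset I''$ such that the balls $B(x_j,4A_j)$, $j\in J$, are disjoint. It also gives a partition $I''=\bigcup_{j\in J}I_j$ with
\[
A_i\leq A_j\quad\text{and}\quad|x_i-x_j|<8A_j\qquad\text{for }i\in I_j .
\]
Since $A$ is $\frac1{16}$-Lipschitz, $A_i\geq A_j/2$ for $i\in I_j$. Also $r_i<4A_j$. By Proposition~\ref{prop:cone}, we can apply Lemma~\ref{lem:conepack} in the ball $B(x_j,8A_j)$, and we get
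\[
\sum_{i\in I_j}r_i^{N-1}\leq C_N(8A_j)^{N-1}.
\]
As $B(y_j,2A_j)\subset B(x_j,4A_j)$, the family $\Qc''=\{B(y_j,2A_j)\}_{j\in J}$ is a packing of $\Gamma(s)$. Summing over $j\in J$ gives
\[
\sum_{i\in I''}r_i^{N-1}\leq C_N\|\Qc''\| .
\]

\noindent{\it 4. Conclusion.}
In both $\Qc'$ and $\Qc''$, the ball centred at $y_i$ has radius $\max\{r_i/2,2A_i\}$. This number lies in $[\delta/2,R]$, and it is at least $A(y_i)$ by \eqref{eq:yi}. We take $\Qc=\Qc'$ if $\|\Qc'\|\geq\|\Qc''\|$, and $\Qc=\Qc''$ otherwise.
\end{proof}

\begin{theorem}\label{thm:pack}
Assume {\bf (H1)} and {\bf (H2)}, and let $m=\lceil16LT\rceil$. Let $0<t\leq T$ and $0<\delta\leq R$, and let $\Pc$ be a packing of $\Gamma(t)\cap B(z,R)$ with radii in $[\delta,R]$. Then there is a packing $\Qc$ of $\Gamma_0\cap B(z,2^mR)$, with radii in $[2^{-m}\delta,2^mR]$, such that
\[
\|\Pc\|\leq C(N,m)\big(R^{N-1}+\|\Qc\|\big).
\]
Moreover, each ball $B(y,r)$ of $\Qc$ satisfies $r\geq\int_0^{t/m}c(y,\sigma)\,d\sigma$, and $y$ is within distance $2\oc t$ of a centre of $\Pc$.
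\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:step} on the intervals $[(k-1)t/m,kt/m]$ for $k=m,m-1,\dots,1$. After each application, replace $(\Pc,\delta,R)$ by $(\Qc,\delta/2,2R)$.
\end{proof}

\begin{remark}
Suppose that $\Omega_0$ is a bounded Lipschitz domain and that $R\leq1$. Each ball $B(y,r)$ of $\Qc$ satisfies $r^{N-1}\leq C\Hc^{N-1}(\Gamma_0\cap B(y,r))$, so $\|\Qc\|\leq CR^{N-1}$. Taking for $\Pc$ maximal packings with equal radii tending to $0$, we obtain the perimeter estimate
\[
\Hc^{N-1}(\Gamma(t)\cap B(z,R))\leq CR^{N-1}\qquad\text{for all }t\in[0,T],
\]
where $C$ depends only on $N$, $LT$ and $\Omega_0$.
\end{remark}

\subsection{The volume of a neighbourhood of the front}

We can now prove the estimate used in Sections~\ref{sec:dislo} and~\ref{sec:fn}.

\begin{theorem}\label{thm:tube}
Assume {\bf (H1)}--{\bf (H3)}. There is $C>0$, depending only on $N$, $L$, $T$, $\uc$, $t_0$ and the constant $M$ in \eqref{eq:thin}, such that, for all $t\in(0,T]$, $z\in\R^N$ and $\delta,R\in(0,1]$,
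\begin{align}
\Lc^N\big(\Gamma(t)^\delta\cap B(z,R)\big)&\leq C\Big(\mu(\delta)R^{N-1}+\frac\delta t\,R^N\Big),\label{eq:tube1}\\
\Lc^N\big((\Gamma(t)\setminus F^{2\oc t})^\delta\cap B(z,R)\big)&\leq C\mu(\delta)R^{N-1}.\label{eq:tube2}
\end{align}
In particular, $\Lc^N(\Gamma(t))=0$ for every $t\in(0,T]$.
\end{theorem}

\begin{proof}
If $R\leq\delta$, both bounds follow from $R^N\leq\mu(\delta)R^{N-1}$. Assume $\delta<R$, and let $E$ be either $\Gamma(t)$ or $\Gamma(t)\setminus F^{2\oc t}$.

\smallskip
\noindent{\it 1. Reduction to a packing of $\Gamma_0$.}
Let $\Pc=\{B(x_i,\delta)\}$ be a maximal packing of $E\cap B(z,3R)$ by balls of radius $\delta$. The balls $B(x_i,4\delta)$ cover $E^\delta\cap B(z,R)$. By Theorem~\ref{thm:pack},
\begin{equation}\label{eq:red}
\Lc^N(E^\delta\cap B(z,R))\leq C_N\,\delta\|\Pc\|\leq C\delta\big(R^{N-1}+\|\Qc\|\big).
\end{equation}
Here $\Qc$ is a packing of $\Gamma_0\cap B(z,R')$ with radii in $[2^{-m}\delta,R']$, and $R'=3\cdot2^mR$. Split $\Qc$ into $\Qc_\Sigma$ and $\Qc_F$, according to whether the centre lies in $\Sigma$ or in $F$.

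\smallskip
\noindent{\it 2. Balls centred on $\Sigma$.}
The ball $B(z,R')$ is covered by $C$ balls of radius $R$. So, for every $r\in(0,R']$, the set $\Sigma\cap B(z,R')$ is covered by at most $C(R/r)^{N-1}$ open balls of radius $r$. This follows from \eqref{eq:thin} if $r\leq R$, and is immediate if $R<r\leq R'$. Each of these balls contains at most one centre of a ball of $\Qc$ with radius at least $r$. Hence the balls of $\Qc_\Sigma$ with radius in $[r,2r)$ contribute at most $CR^{N-1}$ to $\|\Qc_\Sigma\|$. The interval $[2^{-m}\delta,R']$ is covered by at most $C\log(\mathrm e/\delta)$ intervals of the form $[r,2r)$. Thus
\[
\|\Qc_\Sigma\|\leq CR^{N-1}\log(\mathrm e/\delta).
\]

\noindent{\it 3. Balls centred on $F$.}
By Theorem~\ref{thm:pack} and {\bf (H3)}, the radii of the balls of $\Qc_F$ are at least $\uc\min\{t/m,t_0\}\geq t/C$. These balls are disjoint and lie in $B(z,2R')$. Hence
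\[
\|\Qc_F\|\leq\frac Ct\sum_{B(y,r)\in\Qc_F}r^N\leq\frac Ct\,R^N .
\]
Together with \eqref{eq:red} and Step 2, this proves \eqref{eq:tube1}. If $E=\Gamma(t)\setminus F^{2\oc t}$, then $\Qc_F$ is empty, because every centre of $\Qc$ is within distance $2\oc t$ of a point of $E$. This proves \eqref{eq:tube2}. The last assertion follows by letting $\delta\to0$ in \eqref{eq:tube1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acm} O. Alvarez, P. Cardaliaguet and R. Monneau,
\emph{Existence and uniqueness for dislocation dynamics with nonnegative velocity},
Interfaces Free Bound. 7 (2005), 415--434.

\bibitem{bcd} M. Bardi and I. Capuzzo-Dolcetta,
\emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations},
Birkh\"auser, Boston, 1997.

\bibitem{dislo} G. Barles, P. Cardaliaguet, O. Ley and R. Monneau,
\emph{Global existence results and uniqueness for dislocation equations},
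SIAM J. Math. Anal. 40 (2008), 44--69; arXiv:math/0702153.

\bibitem{source} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet,
\emph{Uniqueness results for nonlocal Hamilton-Jacobi equations},
J. Funct. Anal. 257 (2009), 1261--1287; arXiv:0803.2480.

\bibitem{exist} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet,
\emph{Existence of weak solutions for general nonlocal and nonlinear second-order parabolic equations},
Nonlinear Anal. 71 (2009), 2801--2810; arXiv:0806.1890.

\bibitem{bl} G. Barles and O. Ley,
\emph{Nonlocal first-order Hamilton-Jacobi equations modelling dislocations dynamics},
Comm. Partial Differential Equations 31 (2006), 1191--1208.

\bibitem{blm} G. Barles, O. Ley and H. Mitake,
\emph{Short time uniqueness results for solutions of nonlocal and non-monotone geometric equations},
Math. Ann. 352 (2012), 409--451; arXiv:1005.5597.

\bibitem{bss} G. Barles, H. M. Soner and P. E. Souganidis,
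\emph{Front propagation and phase field theory},
SIAM J. Control Optim. 31 (1993), 439--469.

\bibitem{ggi} Y. Giga, S. Goto and H. Ishii,
\emph{Global existence of weak solutions for interface equations coupled with diffusion equations},
SIAM J. Math. Anal. 23 (1992), 821--835.

\bibitem{glick} I. L. Glicksberg,
\emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points},
Proc. Amer. Math. Soc. 3 (1952), 170--174.

\bibitem{ishii} H. Ishii,
\emph{Hamilton-Jacobi equations with discontinuous Hamiltonians on arbitrary open sets},
Bull. Fac. Sci. Engrg. Chuo Univ. 28 (1985), 33--77.

\bibitem{ley} O. Ley,
\emph{Lower-bound gradient estimates for first-order Hamilton-Jacobi equations and applications to the regularity of propagating fronts},
Adv. Differential Equations 6 (2001), 547--576.

\bibitem{lorenz} T. Lorenz,
\emph{Epi-Lipschitzian reachable sets of differential inclusions},
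Systems Control Lett. 57 (2008), 703--707.

\bibitem{ss} P. Soravia and P. E. Souganidis,
\emph{Phase-field theory for FitzHugh-Nagumo-type systems},
SIAM J. Math. Anal. 27 (1996), 1341--1359.

\end{thebibliography}

\end{document}
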